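\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vph}{\boldsymbol{\varphi}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
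\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Heat conducting compressible flow with slip in a moving domain:\\ weak solutions by constraining the divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kreml, M\'acha, Ne\v{c}asov\'a and Wr\'oblewska-Kami\'nska proved that the compressible Navier--Stokes--Fourier system has global weak solutions in a domain with prescribed motion and slip at the boundary. We give a simpler, self-contained proof. It uses no penalization of the boundary, no artificial diffusion and no artificial pressure. Instead, the velocity and its divergence are constrained to be bounded in a Galerkin scheme on the moving domain, and only two limit passages are needed. One of the original restrictions on the heat conductivity turns out to be unnecessary.
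\end{abstract}

\noindent{\bf Keywords:} Navier--Stokes--Fourier system, moving domain, slip boundary conditions, variational inequality

\section{Introduction}\label{i}

The density $\vr$, velocity $\vu$ and temperature $\vt$ of a viscous, compressible and heat conducting fluid obey
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr,\vt)&=\Div\tS,\label{i2}\\
\partial_t(\vr Q(\vt))+\Div(\vr Q(\vt)\vu)-\Delta\K(\vt)&=\tS:\nabla\vu-\vt p_\vt(\vr)\Div\vu.\label{i3}
\end{align}
The stress is Newtonian with constant viscosities,
\[
\tS=\tS(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\tI\Big)+\eta\Div\vu\,\tI,\qquad \mu>0,\quad\eta\ge0 .
\]
The pressure, the elastic potential, the thermal energy and the primitive of the conductivity are
\[
p=p_e(\vr)+\vt p_\vt(\vr),\qquad P_e(\vr)=\int_1^\vr\frac{p_e(z)}{z^2}\,{\rm d}z,\qquad Q(\vt)=\int_0^\vt c_v(z)\,{\rm d}z,\qquad \K(\vt)=\int_0^\vt\kappa(z)\,{\rm d}z .
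\]

The container is carried by a given field $\vV$. With $\partial_t\vX=\vV(t,\vX)$ and $\vX(0,y)=y$, we put
\[
\Omega_t=\vX(t,\Omega_0),\qquad\Gamma_t=\partial\Omega_t,\qquad Q_\tau=\{(t,x):0<t<\tau,\ x\in\Omega_t\}.
\]
Its wall is impermeable and insulated, and the fluid slips along it with friction coefficient $\zeta\ge0$:
\begin{equation}\label{i4}
(\vu-\vV)\cdot\vn=0,\qquad[\tS\vn+\zeta(\vu-\vV)]_{\rm tan}=0,\qquad\nabla\vt\cdot\vn=0\qquad\text{on }\Gamma_t .
\end{equation}
The initial conditions are
\begin{equation}\label{i5}
\vr(0)=\vr_0,\qquad(\vr\vu)(0)=(\vr\vu)_0,\qquad(\vr Q(\vt))(0)=\vr_0Q(\vt_0)\qquad\text{in }\Omega_0 .
\end{equation}

Kreml, M\'acha, Ne\v{c}asov\'a and Wr\'oblewska-Kami\'nska \cite{KMNW} showed that \eqref{i1}--\eqref{i5} has global weak solutions for large data. Our aim is a simpler proof of their theorem.

On a fixed domain the theory is due to Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for barotropic flows, and to Feireisl \cite{F04,F04b} for the system above. Barotropic flows in moving domains were treated by penalization in \cite{FNS,FKNNS}. The proof in \cite{KMNW} follows this line, as do the later papers \cite{KMNW2,BHN} on the entropy formulation. It embeds the problem in a large ball, introduces five parameters and removes them in four successive limits. The penalized problem is itself solved by adapting \cite{F04b}, which takes a Galerkin limit and a vanishing diffusion limit.

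The present proof has two parameters and two limits. It quotes no existence or compactness theorem for compressible flows. The steps are as follows.
\begin{enumerate}
\item We seek $\vu-\vV$ in an $n$-dimensional space of tangent fields on $\Omega_t$, under a \emph{constraint} that bounds this field and its divergence by a multiple of $M$. The momentum equation becomes a variational inequality. The continuity equation is unchanged, and the viscous heating is cut off at height $M$.
\item The work done against the constraint is bounded by the energy. Hence the reaction of the constraint is of order $1/M$ on test fields with bounded divergence.
\item For fixed $M$, the density and the temperature stay in a compact subset of $(0,\infty)$. A monotonicity argument then gives strong convergence as $n\to\infty$.
\item For $M\to\infty$ we use the Neumann potential $\phi$ of $\min\{\vr,k\}$. Its gradient is tangent to the wall and has bounded divergence, so the reaction is negligible on it. This one potential gives the $L^1$ bound on $\K(\vt)$, the pressure estimate up to the boundary and the effective viscous flux identity.
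\item One Gronwall inequality gives strong convergence of the density. We need neither the oscillation defect measure nor a preliminary proof that the limit density is renormalized.
\end{enumerate}

Several ingredients come from earlier work. The closest to step 3 is the paper of Feireisl, Liao and M\'alek \cite{FLM}, who combined a bounded divergence with monotonicity for a class of non-Newtonian fluids. We have not found such a bound used to approximate the Newtonian system. Gradient constraints are familiar for incompressible thick fluids \cite{RS}, and transported Galerkin bases for incompressible flows in moving domains \cite{MT}. The time regularization in Section \ref{s2} is that of Landes \cite{La}. Lemma \ref{Lpair} and the flux identity go back to \cite{Lions}, and our derivation of the identity is an elementary form of the commutator argument given there. Density truncations and the treatment of non-monotone pressure are due to Feireisl \cite{F01,F02}. So are the use of a Neumann problem to bound $\K(\vt)$ and the definition of the temperature in the vacuum \cite{F04}. Energy and entropy are combined as in \cite{FN}. A different scheme without density diffusion, for barotropic flows on the torus, is given in \cite{CMZ}.

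Section \ref{m} states the theorem and the linear results we use. Section \ref{p} solves the constrained problem and derives the uniform bounds. Section \ref{s} carries out the two limits, and Section \ref{d} comments on the hypotheses.

\section{Preliminaries}\label{m}

\subsection{Hypotheses}

Let $\gamma>3/2$ and $\alpha\ge4$. We assume that $p_e,p_\vt\in C[0,\infty)\cap C^1(0,\infty)$, $\kappa\in C^2[0,\infty)$, $c_v\in C^1[0,\infty)$, and that, with positive constants,
\begin{gather}
p_e(0)=0,\qquad p_e'(\vr)\ge a_1\vr^{\gamma-1}-a_3,\qquad p_e(\vr)\le a_2\vr^\gamma+a_3,\label{h1}\\
p_\vt(0)=0,\qquad p_\vt\text{ is non-decreasing},\qquad p_\vt(\vr)\le a_4\vr^{\gamma/3},\label{h2}\\
k_1(1+\vt^\alpha)\le\kappa(\vt)\le k_2(1+\vt^\alpha),\qquad \underline c\,(1+\vt^{\frac\alpha2-1})\le c_v(\vt)\le\Ov c\,(1+\vt^{\frac\alpha2-1}).\label{h3}
\end{gather}
These are the hypotheses of \cite{KMNW}, without the further condition $\alpha\ge12(\gamma-1)/\gamma$. They imply that $\vr P_e(\vr)$ is continuous on $[0,\infty)$ and that
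\begin{equation}\label{h4}
\begin{gathered}
c^{-1}\vr^\gamma-c\le p_e(\vr),\ \vr P_e(\vr)\le c(1+\vr^\gamma),\qquad |p|\le c(1+\vr^\gamma+Q),\\
\vt+\vt^2\le cQ,\qquad\K\le c(1+Q^{5/2}),\qquad c_v^2+\vt^{-2}\le c\,\kappa\,\vt^{-2}.
\end{gathered}
\end{equation}
Write $T_k(z)=\min\{z,k\}$. For $a=a_1/(2\gamma)$ and a sufficiently large $R$,
\begin{equation}\label{h5}
p_e(\vr)-a\vr^\gamma+a_3T_R(\vr)\quad\text{is non-decreasing.}
\end{equation}

\subsection{Weak formulation, main result}

Throughout, $\vw=\vu-\vV$ and $D_t=\partial_t+\vu\cdot\nabla$. Differentials are omitted from integrals. A field $\vv$ is \emph{tangent} if $\vv\cdot\vn=0$ on $\Gamma_t$. The density is extended by zero outside $Q_T$. In brackets $[\,\cdot\,]_0^\tau$, the value at time $0$ is computed from the data \eqref{i5}.

The continuity equation is imposed in the form
\begin{equation}\label{m1}
\Big[\int_{\Omega_t}b(\vr)\varphi\Big]_0^\tau=\int_{Q_\tau}b(\vr)D_t\varphi+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\varphi
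\end{equation}
for all $\tau\in[0,T]$ and $\varphi\in C^1(\Ov{Q_T})$. Here $b(\vr)=\vr$, or $b\in C^1[0,\infty)$ with $b(0)=0$ and $b'$ vanishing for large arguments. The momentum equation reads
\begin{equation}\label{m2}
\Big[\int_{\Omega_t}\vr\vu\cdot\vph\Big]_0^\tau=\int_{Q_\tau}\vr\vu\cdot D_t\vph+(p\tI-\tS):\nabla\vph-\zeta\int_0^\tau\!\!\int_{\Gamma_t}\vw\cdot\vph
\end{equation}
for all $\tau\in[0,T]$ and all tangent $\vph\in C^1(\Ov{Q_T};\R^3)$. The \emph{thermal energy inequality} is
\begin{equation}\label{m3}
\int_{Q_T}\vr Q(\vt)D_t\varphi+\K(\vt)\Delta\varphi+\big(\tS:\nabla\vu-\vt p_\vt(\vr)\Div\vu\big)\varphi\le-\int_{\Omega_0}\vr_0Q(\vt_0)\varphi(0)
\end{equation}
for all $\varphi\in C^2(\Ov{Q_T})$ with $\varphi\ge0$, $\varphi(T)=0$ and $\nabla\varphi$ tangent. The \emph{total energy inequality} is
\begin{equation}\label{m4}
\Big[\int_{\Omega_t}\vr\Big(\frac12|\vu|^2-\vu\cdot\vV+P_e(\vr)+Q(\vt)\Big)\Big]_0^\tau\le\int_{Q_\tau}(\tS-p\tI):\nabla\vV-\vr\vu\cdot D_t\vV
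\end{equation}
for all $\tau\in[0,T]$. Since $\vt$ is defined only almost everywhere, on a null set of times $\int_{\Omega_\tau}\vr Q(\vt)$ stands for its essential lower limit.

\begin{Definition}\label{D1}
A triple $(\vr,\vu,\vt)$ with $\vr\ge0$ and $\vt>0$ a.e. is a \emph{variational solution} of \eqref{i1}--\eqref{i5} if
\begin{itemize}
\item $\vr\in L^\infty(0,T;L^\gamma(\R^3))$ and $\vr\vu\in L^\infty(0,T;L^{2\gamma/(\gamma+1)}(\R^3))$;
\item $\vu,\nabla\vu\in L^2(Q_T)$, and $\vu-\vV$ is tangent for a.a. $t$;
\item $\vr Q(\vt)\in L^\infty(0,T;L^1(\R^3))\cap L^2(0,T;L^q(\R^3))$ for some $q>6/5$;
\item $\log\vt$ and $\vt p_\vt(\vr)$ belong to $L^2(Q_T)$, and $\K(\vt)\in L^1(Q_T)$;
\item \eqref{m1}--\eqref{m4} hold.
\end{itemize}
\end{Definition}

This is Definition 2.1 of \cite{KMNW}; note that $2\gamma/(\gamma+1)>6/5$. We have included the friction term, which \cite{KMNW} adds in its last section. The initial term in \eqref{m3} is printed there with a plus sign, which is a weaker requirement. The pressure in \eqref{m4}, printed there as $p(\vr)$, is the full pressure, as in the derivation given in that paper.

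\begin{Theorem}\label{T1}
Let $T>0$, let $\Omega_0\subset\R^3$ be a bounded domain of class $C^{2+\nu}$, and let $\vV\in C^1([0,T];C^3_c(\R^3;\R^3))$. Assume \eqref{h1}--\eqref{h3} with $\gamma>3/2$ and $\alpha\ge4$. Suppose that
\begin{gather*}
\vr_0\in L^\gamma(\Omega_0),\quad\vr_0\ge0,\quad\vr_0\not\equiv0,\qquad(\vr\vu)_0=0\text{ a.e. on }\{\vr_0=0\},\quad\int_{\Omega_0}\frac{|(\vr\vu)_0|^2}{\vr_0}<\infty,\\
\vt_0\in L^\infty(\Omega_0),\qquad\vt_0\ge\underline\vt>0.
\end{gather*}
Then \eqref{i1}--\eqref{i5} has a variational solution on $(0,T)$.
\end{Theorem}

\subsection{Notation and linear tools}

We pull scalars and vectors back to $\Omega_0$ by
\[
\hat\chi=\chi(t,\vX),\qquad\hat\vv=(\nabla\vX)^{-1}\vv(t,\vX).
\]
The second map preserves tangency. If $\vv'$ denotes the field whose pull-back is $\partial_t\hat\vv$, then
\begin{equation}\label{Dt}
D_t\vv=\vv'+(\vv\cdot\nabla)\vV+(\vw\cdot\nabla)\vv .
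\end{equation}
We write $L^2(W^{1,2})$, and similarly for other spaces, for the functions whose pull-back lies in $L^2(0,T;W^{1,2}(\Omega_0))$. The mean of $g$ over $\Omega_t$ is $\av g$. Besides the usual embedding, compactness and fixed point theorems and linear parabolic theory, we use three results.

\medskip\noindent
{\bf Korn's inequality} \cite[Theorem 10.17]{FN}. If $\vr\ge0$, $\int_{\Omega_t}\vr\ge m_0>0$ and $\int_{\Omega_t}\vr^\gamma\le E$, then
\begin{equation}\label{korn}
\|\vv\|_{W^{1,2}(\Omega_t)}\le c(m_0,E)\Big(\|\tS(\nabla\vv)\|_{L^2(\Omega_t)}+\int_{\Omega_t}\vr|\vv|\Big).
\end{equation}
Note also that $|\tS(\nabla\vv)|^2\le c\,\tS(\nabla\vv):\nabla\vv$.

\medskip\noindent
{\bf The Neumann problem} \cite{ADN,SS}. Let $1<s<\infty$. The form $\int_{\Omega_t}\nabla\phi\cdot\nabla\chi$ defines an isomorphism from $W^{1,s}(\Omega_t)/\R$ onto the functionals on $W^{1,s'}(\Omega_t)$ that vanish on constants. For $g\in L^s(\Omega_t)$, the \emph{potential of $g$}, defined by
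\[
\Delta\phi=g-\av g\ \text{ in }\Omega_t,\qquad\nabla\phi\cdot\vn=0\ \text{ on }\Gamma_t,\qquad\int_{\Omega_0}\hat\phi=0,
\]
satisfies $\|\phi\|_{W^{2,s}}\le c\|g\|_{L^s}$. If $g$ is smooth on $\Ov{\Omega_t}$, then $\phi\in C^2(\Ov{\Omega_t})$.

\medskip
The constants in both results are uniform in $t\in[0,T]$. Indeed, the change of variables $\vX(t)\circ\vX(t_0)^{-1}$ makes the operators at time $t$ small perturbations of those at a nearby time $t_0$, and $[0,T]$ is compact.

\medskip\noindent
{\bf The DiPerna--Lions lemma} \cite{DL}. Let $z$ be bounded, of bounded support and weakly continuous in $t\in[0,T]$. Suppose that $\partial_tz+\Div(z\vu)=f$ in $(0,T)\times\R^3$, with $\vu\in L^2(0,T;W^{1,2}(\R^3))$ and $f\in L^2$. Then $z\in C([0,T];L^1(\R^3))$, and for $B\in C^1$ with $B(0)=0$,
\begin{equation}\label{DL}
\Big[\int_{\R^3}B(z)\Big]_0^\tau=\int_0^\tau\!\!\int_{\R^3}B'(z)f+\big(B(z)-zB'(z)\big)\Div\vu .
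\end{equation}

\section{Constrained approximation}\label{p}

\subsection{Constrained problem -- weak formulation}

Let $Z$ be the space of tangent fields in $C^1(\Ov{\Omega_0};\R^3)$. Choose increasing subspaces $Z_n$ of dimension $n$ whose union is dense in $Z$, and put
\[
\|\vv\|_*=\|\vv\|_{W^{1,4}}+\|\Div\vv\|_{L^\infty},\qquad\cB_n=\{\vv\in Z_n:\|\vv\|_*\le1\}.
\]
Let $\cB$ be the closure of $\bigcup_n\cB_n$ in $W^{1,2}(\Omega_0)$. It is convex and symmetric, is bounded in $W^{1,4}$, and contains every $\vv\in Z$ with $\|\vv\|_*\le1$. The norms $\|\vv\|_*$ and $\|\hat\vv\|_*$ are equivalent uniformly in $t$, because
\[
(\Div\vv)(t,\vX)=\Div\hat\vv+\hat\vv\cdot\nabla\log\det\nabla\vX\qquad\text{and}\qquad W^{1,4}\subset L^\infty .
\]

For $M\ge1$ running through a sequence that tends to infinity, choose positive $\vr_{0,M}\in C^1(\Ov{\Omega_0})$ and $\vu_{0,M}=\vV(0)+\vw_{0,M}$, with $\vw_{0,M}\in\bigcup_nM\cB_n$, such that
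\begin{equation}\label{data}
\vr_{0,M}\to\vr_0\ \text{ in }L^\gamma(\Omega_0),\qquad\sqrt{\vr_{0,M}}\,\vu_{0,M}\to(\vr\vu)_0/\sqrt{\vr_0}\ \text{ in }L^2(\Omega_0).
\end{equation}
The last quotient is zero where $\vr_0=0$. To achieve this, choose first the density, then the velocity, and then $M$ large enough. We keep $\vt_0$ as it is.

Set $\sigma=\tS:\nabla\vu$ and $F=T_M(\sigma)$, and define
\[
\cA(t;\vv)=\int_{\Omega_t}\vr D_t\vu\cdot\vv+(\tS-p\tI):\nabla\vv+\zeta\int_{\Gamma_t}\vw\cdot\vv .
\]

\begin{Definition}\label{D2}
A triple $(\vr,\vu,\vt)$ solves the \emph{constrained problem} with parameters $(M,n)$ if the following conditions hold.
\begin{itemize}
\item The field $\hat\vw\in W^{1,2}(0,T;Z_n)$ takes values in $M\cB_n$, $\hat\vw(0)=\vw_{0,M}$, and for a.a. $t$
\begin{equation}\label{VI}
\cA(t;\vv-\vw)\ge0\qquad\text{whenever }\hat\vv\in M\cB_n .
\end{equation}
\item The density is given by $\vr(t,\vY)\det\nabla\vY=\vr_{0,M}$, where $\vY(t,\cdot):\Ov{\Omega_0}\to\Ov{\Omega_t}$ is the flow of $\vu$.
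\item We have $\log\vt\in L^\infty(Q_T)$, $\nabla\vt\in L^2(Q_T)$, $\hat\vt\in C([0,T];L^2(\Omega_0))$, $\vt(0)=\vt_0$, and
\begin{equation}\label{heat}
\ddt\int_{\Omega_t}\vr Q_h(\vt)\varphi=\int_{\Omega_t}\vr Q_h(\vt)D_t\varphi-\kappa\nabla\vt\cdot\nabla\big(h(\vt)\varphi\big)+h(\vt)\big(F-\vt p_\vt\Div\vu\big)\varphi
\end{equation}
for all $\varphi\in C^1(\Ov{Q_T})$ and $h\in C^1(0,\infty)$, where $Q_h$ is a primitive of $hc_v$.
\end{itemize}
\end{Definition}

For $h=1$, \eqref{heat} extends by density to $\varphi\in W^{1,2}(Q_T)$. Along trajectories we have $D_t\vr=-\vr\Div\vu$. Hence \eqref{m1} holds, with datum $\vr_{0,M}$, for every $b\in C^1(0,\infty)$. It also holds for $b=T_k$, with $b-\vr b'=k1_{\{\vr\ge k\}}$.

\begin{Theorem}\label{T2}
If $\vw_{0,M}\in Z_n$, the constrained problem has a solution. It satisfies $c_M^{-1}\le\vr,\vt\le c_M$, with $c_M$ independent of $n$.
\end{Theorem}

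\begin{proof}
We apply Schauder's theorem to pairs $(\tilde\vw,\tilde e)$. The pull-back of $\tilde\vw$ ranges over $C([0,T];M\cB_n)$, and $\tilde e$ ranges over the functions in $L^2((0,T)\times\Omega_0)$ with
\begin{equation}\label{range}
Q(\underline\vt)\exp(-Lt)\le\tilde e\le\big(1+Q(\|\vt_0\|_{L^\infty})\big)\exp(2Lt).
\end{equation}
The number $L$ is fixed below.

\emph{Density.} Since $\tilde\vw$ is tangent, the flow $\vY$ of $\tilde\vu=\vV+\tilde\vw$ is a $C^1$ diffeomorphism of $\Ov{\Omega_0}$ onto $\Ov{\Omega_t}$. Define $\vr$ as in Definition \ref{D2}, and define $\tilde\vt$ by $Q(\tilde\vt(t,\vY))=\tilde e$. As $|\Div\tilde\vu|\le cM$, the density is bounded above and away from zero independently of $n$.

\emph{Temperature.} In $(0,T)\times\Omega_0$, solve the linear equation
\[
\vr_{0,M}(\partial_te+\beta e-g)=\Div(\mathbb A\nabla e),\qquad\mathbb A\nabla e\cdot\vn=0,\qquad e(0)=Q(\vt_0).
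\]
Its coefficients, composed with $\vY$ where necessary, are
\[
\mathbb A=\frac{\kappa(\tilde\vt)}{c_v(\tilde\vt)}\det\nabla\vY\,(\nabla\vY)^{-1}(\nabla\vY)^{-t},\qquad
\beta=\frac{\tilde\vt\,p_\vt(\vr)\Div\tilde\vu}{\vr\,Q(\tilde\vt)},\qquad
g=\frac{T_M(\tS(\nabla\tilde\vu):\nabla\tilde\vu)}{\vr}.
\]
They are bounded, and $\mathbb A$ is uniformly elliptic. So there is a unique weak solution \cite[Chapter 3]{LM}, bounded in $L^2(0,T;W^{1,2})\cap W^{1,2}(0,T;(W^{1,2})^*)$ uniformly in $(\tilde\vw,\tilde e)$. Since $\tilde\vt\le cQ(\tilde\vt)$, we have $|\beta|\le L$ and $0\le g\le L$ for some $L$ independent of $n$ and $\tilde e$. With this $L$, the two sides of \eqref{range} are a subsolution and a supersolution. By comparison, $e$ satisfies \eqref{range}.

\emph{Velocity.} By \eqref{Dt}, $\cA(t;\vv)$ is the sum of $\int_{\Omega_t}\vr\vw'\cdot\vv$ and terms containing no time derivative of $\vw$. Evaluate the latter at $(\vr,\tilde\vu,\tilde\vt)$. In a basis of $Z_n$, \eqref{VI} then becomes
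\begin{equation}\label{ode}
\hat\vw\in M\cB_n,\qquad\big(\mathbb M(t)\partial_t\hat\vw-\mathbf f(t)\big)\cdot(\hat\vv-\hat\vw)\ge0\quad\text{for all }\hat\vv\in M\cB_n .
\end{equation}
Here $\mathbf f$ is bounded. The matrix $\mathbb M$ of the form $\int_{\Omega_0}\vr_{0,M}(\vv_1\cdot\vv_2)(t,\vY)$ is symmetric, positive definite and Lipschitz in $t$. All these bounds are uniform in $(\tilde\vw,\tilde e)$.

Let $\Pi$ be the projection onto $M\cB_n$, and solve
\[
\mathbb M\partial_t\hat\vw+\ep^{-1}(\hat\vw-\Pi\hat\vw)=\mathbf f,\qquad\hat\vw(0)=\vw_{0,M}.
\]
Multiplication by $\partial_t\hat\vw$ bounds $\|\partial_t\hat\vw\|_{L^2(0,T)}$ and $\ep^{-1}\sup_t|\hat\vw-\Pi\hat\vw|^2$. Since $(\hat\vw-\Pi\hat\vw)\cdot(\hat\vv-\hat\vw)\le0$, a limit as $\ep\to0$ solves \eqref{ode}. The difference $\boldsymbol\delta$ of two solutions satisfies $\mathbb M\partial_t\boldsymbol\delta\cdot\boldsymbol\delta\le0$, so it vanishes by Gronwall's lemma.

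\emph{Fixed point.} The map $(\tilde\vw,\tilde e)\mapsto(\vw,e)$ is compact by the Arzel\`a--Ascoli and Aubin--Lions theorems. If its arguments converge, then $\vY$ converges in $C([0,T];C^1)$ and all coefficients converge boundedly in measure. Uniqueness for the two problems therefore gives continuity. At a fixed point put $\vt=\tilde\vt$. Testing the equation for $e$ with $(h(\vt)\varphi)(t,\vY)$ and using the chain rule gives \eqref{heat}.
\end{proof}

\subsection{Energy inequality and uniform bounds}

From now on, $c$ is independent of $M$ and $n$. Put $d(t)=-\cA(t;\vw)$. Taking $\vv=0$ in \eqref{VI} shows that $d\ge0$. Since $\cB_n$ is symmetric, \eqref{VI} also gives
\begin{equation}\label{react}
|\cA(t;\vv)|\le\frac{d(t)}M\,\|\hat\vv\|_*\qquad\text{for }\hat\vv\in Z_n .
\end{equation}

\begin{Lemma}\label{Lbounds}
Solutions of the constrained problem satisfy the energy inequality \eqref{m4}, with the data $(\vr_{0,M},\vu_{0,M},\vt_0)$, and the bounds
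\begin{gather}
\sup_t\int_{\Omega_t}\big(\vr|\vu|^2+\vr^\gamma+\vr Q(\vt)\big)+\int_0^Td\le c,\label{b1}\\
\|\vu\|_{L^2(W^{1,2})}+\|Q(\vt)\|_{L^2(W^{1,2})}+\|\log\vt\|_{L^2(W^{1,2})}+\|\vt p_\vt(\vr)\|_{L^{12/5}(Q_T)}\le c.\label{b2}
\end{gather}
\end{Lemma}

\begin{proof}
The integrals are over $\Omega_t$ unless indicated. Let $W=\int(\tS-p\tI):\nabla\vV-\vr\vw\cdot D_t\vV$. The definition of $d$, together with \eqref{m1} for $b=\vr P_e$, gives
\begin{equation}\label{e1}
\ddt\int\vr\Big(\frac12|\vw|^2+P_e\Big)+\int\sigma+\zeta\int_{\Gamma_t}|\vw|^2+d=\int\vt p_\vt\Div\vu+W .
\end{equation}
Next take $\varphi=1$ in \eqref{heat}, with $h=1$ and with $h=1/\vt$. In the second case subtract \eqref{m1} for $b=\vr P_\vt$, where $P_\vt(\vr)=\int_1^\vr p_\vt(z)z^{-2}\,{\rm d}z$. This yields
\begin{align}
\ddt\int\vr Q&=\int F-\vt p_\vt\Div\vu,\label{e2}\\
\ddt\int\vr\Big(\int_1^\vt\frac{c_v(z)}z\,{\rm d}z-P_\vt\Big)&=\int\frac F\vt+\frac{\kappa|\nabla\vt|^2}{\vt^2}.\label{e3}
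\end{align}
Since $F\le\sigma$ and $\ddt\int\frac12\vr|\vV|^2=\int\vr\vV\cdot D_t\vV$, the sum of \eqref{e1} and \eqref{e2} gives \eqref{m4}.

Subtracting \eqref{e3} from this sum, we obtain $\cH'+\cD\le W$, where
\begin{align*}
\cH&=c_0+\int\vr\Big(\frac12|\vw|^2+P_e+P_\vt+Q-\int_1^\vt\frac{c_v(z)}z\,{\rm d}z\Big),\\
\cD&=\int(\sigma-F)+\frac F\vt+\frac{\kappa|\nabla\vt|^2}{\vt^2}.
\end{align*}
For a large constant $c_0$, the hypotheses give $1+\int(\vr|\vw|^2+\vr^\gamma+\vr Q+\vr|\log\vt|)\le c\cH$. Also $\cH(0)\le c$. Using $|\tS|\le c\sqrt{\sigma-F}+c\sqrt\vt\sqrt{F/\vt}$ and \eqref{h4}, we find
\[
|W|\le c\cH+\frac14\cD+c\int Q .
\]
The mass $m=\int\vr$ is constant in time and satisfies $c^{-1}\le m\le c$. By the Sobolev--Poincar\'e inequality,
\begin{equation}\label{poin}
m|\av g|\le\int\vr|g|+c\|\vr\|_{L^{6/5}}\|\nabla g\|_{L^2}.
\end{equation}
Now $\|\vr\|_{L^{6/5}}^2\le m\|\vr\|_{L^{3/2}}\le c\cH$, while $\|\nabla Q\|_{L^2}^2+\|\nabla\log\vt\|_{L^2}^2\le c\cD$ by \eqref{h4}. Hence $\int Q\le c\cH+c\sqrt{\cH\cD}$, and so $\cH'+\frac12\cD\le c\cH$.

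Gronwall's lemma bounds $\sup\cH$, $\int_0^T\cD$ and $\int_0^T|W|$. With \eqref{poin}, this bounds $Q$ and $\log\vt$ in $L^2(W^{1,2})$. Then $\vt$ is bounded in $L^4(L^{12})$ and $p_\vt(\vr)$ in $L^\infty(L^3)$, which bounds their product in $L^{12/5}(Q_T)$. Finally, \eqref{e1} and \eqref{korn} give
\[
\int_{Q_T}\sigma+\int_0^Td\le c+c\|\Div\vu\|_{L^2(Q_T)},\qquad\|\vu\|_{L^2(W^{1,2})}^2\le c+c\int_{Q_T}\sigma .
\]
The remaining bounds follow.
\end{proof}

Since $\gamma>3/2$, we may fix $s>6$ with $\frac1\gamma+\frac2s<\frac23$. Put
\begin{equation}\label{exp}
\frac1q=\frac1\gamma+\frac16,\qquad\frac1\ell=\frac16+\frac1s,\qquad\frac1r=\frac12+\frac1s .
\end{equation}
Then $q'<\ell<6$, and $W^{1,r}$ embeds continuously in $L^\ell$ and compactly in $L^{q'}$. By Lemma \ref{Lbounds}, $\vr\vu$ and $\vr Q(\vt)$ are bounded in $L^2(L^q)$, and $p$ is bounded in $L^1(Q_T)$.

\subsection{The potential of the truncated density}

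\begin{Lemma}\label{Lpot}
Let $k\ge1$, let $\phi(t)$ be the potential of $T_k(\vr(t))$, and let $\vG=D_t\nabla\phi$. Then
\begin{equation}\label{pot}
\|\phi\|_{L^\infty(W^{2,s})}+\|\partial_t\hat\phi\|_{L^2(W^{1,\ell})}+\|\vG\|_{L^2(L^\ell)}\le ck^{1-1/s}.
\end{equation}
Moreover, $\|\psi\vG\|_{L^2(W^{1,r})}\le c(\psi,k)$ for every $\psi\in C_c^\infty(Q_T)$.
\end{Lemma}

\begin{proof}
Let $g=T_k(\vr)$. Conservation of mass gives $\|g\|_{L^s}\le ck^{1-1/s}$, and hence the first bound.

For $\hat\chi$ independent of time, \eqref{m1} and the embedding $W^{1,\ell'}\subset L^{r'}$ give
\[
\Big|\ddt\int_{\Omega_t}g\chi\Big|\le\int_{\Omega_t}g|\vw||\nabla\chi|+g|\Div\vu||\chi|\le c\|g\|_{L^s}\big(1+\|\vu\|_{W^{1,2}}\big)\|\chi\|_{W^{1,\ell'}}.
\]
The choice $\chi=1$ bounds $\ddt\av g$ in the same way. Thus the functional $\Lambda(t):\hat\chi\mapsto-\int_{\Omega_t}(g-\av g)\chi$ has norm at most $ck^{1-1/s}$ in $W^{1,2}(0,T;(W^{1,\ell'})^*)$. The pulled back Neumann problem reads $\mathcal L(t)\hat\phi=\Lambda(t)$, where $\mathcal L$ is a $C^1$ family of isomorphisms with uniformly bounded inverses. Differentiating $\hat\phi=\mathcal L^{-1}\Lambda$ gives the second bound. The third follows from
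\[
G_j=\partial_j(\partial_t\phi+\vV\cdot\nabla\phi)-\partial_j\vV\cdot\nabla\phi+\vw\cdot\nabla\partial_j\phi ,
\]
since $\partial_t\phi+\vV\cdot\nabla\phi$ has pull-back $\partial_t\hat\phi$.

For the last assertion we compute, in distributions and summing over repeated indices,
\begin{align*}
\Div\vG&=D_t\Delta\phi+\partial_ju_l\,\partial_j\partial_l\phi=-\vr1_{\{\vr<k\}}\Div\vu-\ddt\av g+\partial_ju_l\,\partial_j\partial_l\phi,\\
\partial_iG_j-\partial_jG_i&=\partial_iu_l\,\partial_l\partial_j\phi-\partial_ju_l\,\partial_l\partial_i\phi .
\end{align*}
So the divergence and the curl of $\psi\vG$ are bounded in $L^2(L^r)$. The Calder\'on--Zygmund inequality bounds its gradient in the same space.
\end{proof}

\begin{Lemma}\label{LK}
Solutions of the constrained problem satisfy $\int_{Q_T}\K(\vt)\le c$.
\end{Lemma}

\begin{proof}
We have $\int_{\Omega_t}(\vr-T_k(\vr))\le ck^{1-\gamma}$, so we can fix $k$ such that $\av{T_k(\vr)}\ge c^{-1}$. Take $h=1$ and $\varphi=\phi$ in \eqref{heat}:
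\[
\int_{Q_T}\K(\vt)\big(T_k(\vr)-\av{T_k(\vr)}\big)=\Big[\int_{\Omega_t}\vr Q\phi\Big]_0^T-\int_{Q_T}\vr QD_t\phi+(F-\vt p_\vt\Div\vu)\phi .
\]
By \eqref{pot}, $\phi$ is bounded in $L^\infty(Q_T)$ and $D_t\phi$ in $L^2(L^6)$. Hence the right-hand side is bounded. It remains to note that $T_k(\vr)\le\sqrt{k\vr}$, so that by \eqref{h4}
\[
\int_{Q_T}T_k(\vr)\K(\vt)\le c+c\int_0^T\|\vr Q\|_{L^1}^{1/2}\|Q\|_{L^4}^2\le c.\qedhere
\]
\end{proof}

\section{Singular limits}\label{s}

We let first $n\to\infty$ and then $M\to\infty$, passing to subsequences without further notice.

\subsection{Compactness common to both limits}\label{s1}

Let $(\vr_i,\vu_i,\vt_i)$ solve the constrained problem with parameters $(M_i,n_i)$. Assume that $n_i\to\infty$ and that $M_i$ either is constant or tends to infinity. Write $\tS_i=\tS(\nabla\vu_i)$ and $p_i=p(\vr_i,\vt_i)$. The uniform bounds and \eqref{m1} give, for every integer $k\ge1$,
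\begin{gather*}
\vu_i\weak\vu,\qquad Q(\vt_i)\weak Q(\theta)\qquad\text{in }L^2(W^{1,2}),\\
\vr_i\to\vr,\qquad z_i:=T_k(\vr_i)\to z\qquad\text{in }C_{\rm weak}([0,T];L^\gamma(\R^3)).
\end{gather*}
This defines $\theta$. The field $\vw=\vu-\vV$ is tangent. The function $z$ depends on $k$, and $0\le z\le k$.

\begin{Lemma}\label{Lpair}
Let $f_i\weak f$ in $L^2(L^q)$ be one of the sequences $\vr_i$, $z_i$, $\vr_i\vu_i$, $\vr_iQ(\vt_i)$. If $g_i\weak g$ in $L^2(W^{1,r})$, then $\int_{Q_T}f_i\cdot g_i\to\int_{Q_T}f\cdot g$.
\end{Lemma}

\begin{proof}
Let $\hat\chi$ be independent of time. Take it in $C_c^\infty(\Omega_0)$ in the scalar cases, and in $\bigcup_nZ_n$ for the momentum. Both sets are dense in $L^{q'}(\Omega_0)$. The derivative of $t\mapsto\int_{\Omega_t}f_i\cdot\chi$ is bounded in $L^1(0,T)$ for large $i$. This follows from \eqref{m1} for the densities, from \eqref{react} and \eqref{b1} for the momentum, and from \eqref{heat} and Lemma \ref{LK} for the thermal energy. By Helly's theorem these functions of $t$ converge in $L^2(0,T)$.

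Cover the unit ball of $W^{1,r}(\Omega_0)$ by finitely many $L^{q'}$-balls of radius $\ep$ centered at such functions $\hat\chi_j$. Then
\[
\|f_i-f\|_{(W^{1,r})^*}\le c\ep\|f_i-f\|_{L^q}+c\max_j\Big|\int_{\Omega_t}(f_i-f)\cdot\chi_j\Big| .
\]
Hence $f_i\to f$ strongly in $L^2((W^{1,r})^*)$.
\end{proof}

Applied to $\vr_i$ and $z_i$, the lemma gives $\vr_i\vu_i\weak\vr\vu$, $\vr_iQ(\vt_i)\weak\vr Q(\theta)$ and $z_i\vu_i\weak z\vu$. Apply it next to $\vr_i\vu_i$ and $\vr_iQ(\vt_i)$, and expand the squares below. Since $|\vu|^2$ and $Q(\theta)^2$ lie in $L^1(L^3)\subset L^1(L^{\gamma'})$, we obtain
\begin{equation}\label{strong}
\int_{Q_T}\vr_i|\vu_i-\vu|^2+\vr_i|Q(\vt_i)-Q(\theta)|^2\to0 .
\end{equation}

To measure the oscillations of the density, put
\[
B(z)=\Big(z+\frac1k\Big)\log(1+kz),\qquad L_k=\log(1+k^2),\qquad\cE_i=B(z_i)-B(z)-B'(z)(z_i-z).
\]
Since $B''(z)=1/(z+1/k)$,
\begin{equation}\label{breg}
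\cE_i\ge\frac{(z_i-z)^2}{2(\max\{z_i,z\}+1/k)} .
\end{equation}
In what follows, $o(1)$ refers to $i\to\infty$ with $k$ and $\tau$ fixed, and $c$ does not depend on $k$.

\begin{Lemma}\label{Losc}
For every $\tau\in[0,T]$,
\[
\int_{\Omega_\tau}\cE_i\le-\int_{Q_\tau}(z_i-z)\Div\vu_i+L_k\int_{Q_\tau\cap\{\vr_i\ge k\}}(k-z)|\Div\vu_i|+c\,\frac{L_k}k+o(1).
\]
\end{Lemma}

\begin{proof}
Extend the velocities to $\R^3$ as Sobolev functions, and the densities by zero. By \eqref{m1},
\[
\partial_tz_i+\Div(z_i\vu_i)=f_i:=k1_{\{\vr_i\ge k\}}\Div\vu_i\qquad\text{in }(0,T)\times\R^3 .
\]
Hence $\partial_tz+\Div(z\vu)=f$, where $f_i\weak f$ in $L^2$. Apply \eqref{DL} to both equations and subtract. The initial values converge strongly, and $zB'(z)-B(z)$ differs from $z$ by at most $L_k/k$ on $[0,k]$. By weak convergence, we may replace $B'(z)f$ by $B'(z)f_i$ and $z\Div\vu$ by $z\Div\vu_i$, with an error $o(1)$. Also $\int_{\Omega_\tau}B'(z)(z_i-z)=o(1)$. Since $z_i=k$ wherever $f_i\ne0$, this gives
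\[
\int_{\Omega_\tau}\cE_i\le\int_{Q_\tau}\big(B'(k)-B'(z)\big)f_i-\int_{Q_\tau}(z_i-z)\Div\vu_i+c\,\frac{L_k}k+o(1).
\]
Finally, $0\le B'(k)-B'(z)=L_k-\log(1+kz)\le L_k(k-z)/k$ by concavity of the logarithm.
\end{proof}

\subsection{Galerkin limit}\label{s2}

For $\vph\in W^{1,2}(Q_T;\R^3)$ with $\vph(T)=0$, the residual of the momentum equation is
\begin{equation}\label{res}
\cR(\vph)=\int_{Q_T}\vr\vu\cdot D_t\vph+(p\tI-\tS):\nabla\vph-\zeta\int_0^T\!\!\int_{\Gamma_t}\vw\cdot\vph+\int_{\Omega_0}\vr_{0,M}\vu_{0,M}\cdot\vph(0).
\end{equation}
For a solution of the constrained problem it equals $-\int_0^T\cA(t;\vph)$. Let $|\vph|_\cB$ be the infimum of all $C>0$ such that $\hat\vph(t)\in C\cB$ for a.a. $t$.

\begin{Proposition}\label{Pres}
For every $M$ there are $n\ge M$ and a solution of the constrained problem with parameters $(M,n)$ such that, for all $\vph$ as above,
\begin{equation}\label{small}
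|\cR(\vph)|\le\frac cM\big(|\vph|_\cB+\|\vph\|_{W^{1,2}(Q_T)}\big).
\end{equation}
\end{Proposition}

\begin{proof}
Fix $M$ and use Section \ref{s1} with $n_i\to\infty$. The densities and temperatures lie in $[c_M^{-1},c_M]$, and the velocities are bounded in $L^\infty(W^{1,4})$. By \eqref{strong}, $\vu_i\to\vu$ and $\vt_i\to\theta$ in $L^2(Q_T)$. Moreover $p_i\weak\Ov p$ in $L^2(Q_T)$, and $\hat\vw(t)\in M\cB$ for a.a. $t$.

Call a map from $[0,T]$ to $\cB$ \emph{simple} if it is continuous and piecewise affine with values in some $\cB_N$. Every Lipschitz map from $[0,T]$ to $\cB\subset W^{1,2}(\Omega_0)$ is a limit of simple maps in $W^{1,2}(0,T;W^{1,2}(\Omega_0))$. To see this, interpolate in time and approximate the nodal values. An end value lying in some $\cB_N$ can be kept.

\emph{Step 1: monotonicity.} Let $\hat\vv/M$ be simple, with $\hat\vv(0)=\vw_{0,M}$. For large $i$, insert $\vv$ in \eqref{VI} and integrate over $(0,\tau)$. With $D_t^i=\partial_t+\vu_i\cdot\nabla$,
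\[
\int_{Q_\tau}\vr_iD^i_t(\vw_i-\vv)\cdot(\vw_i-\vv)=\frac12\int_{\Omega_\tau}\vr_i|\vw_i-\vv|^2\ge0 .
\]
Drop this term and let $i\to\infty$, using the weak lower semicontinuity of $\int_0^\tau\!\int_{\Gamma_t}|\vw_i|^2$. We get
\begin{multline}\label{minty}
\limsup_i\int_{Q_\tau}(\tS_i-p_i\tI):\nabla(\vu_i-\vu)\\
\le\int_{Q_\tau}\vr D_t(\vV+\vv)\cdot(\vv-\vw)+(\tS-\Ov p\,\tI):\nabla(\vv-\vw)+\zeta\int_0^\tau\!\!\int_{\Gamma_t}\vw\cdot(\vv-\vw).
\end{multline}
By approximation, \eqref{minty} holds for every Lipschitz map $\hat\vv$ into $M\cB$ with $\hat\vv(0)=\vw_{0,M}$. Choose the solution of
\[
\ep\,\partial_t\hat\vv+\hat\vv=\hat\vw,\qquad\hat\vv(0)=\vw_{0,M}.
\]
It is an average of $\vw_{0,M}$ and values of $\hat\vw$, so it stays in $M\cB$. It tends to $\hat\vw$ in $L^2(W^{1,2})$ as $\ep\to0$. By \eqref{Dt}, $D_t(\vV+\vv)$ is the sum of $(\vw-\vv)/\ep$ and terms bounded in $L^2(Q_T)$. The first summand contributes $-\ep^{-1}\int_{Q_\tau}\vr|\vv-\vw|^2\le0$ to \eqref{minty}, and all other contributions tend to zero. So the left-hand side of \eqref{minty} is at most zero.

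\emph{Step 2: strong convergence.} Since $\nabla(\vu_i-\vu)\weak0$, Step 1 yields
\[
\int_{Q_\tau}\tS(\nabla\vu_i-\nabla\vu):\nabla(\vu_i-\vu)\le\int_{Q_\tau}\big(p_i-p(\vr,\theta)\big)\Div(\vu_i-\vu)+o(1).
\]
The pressure is Lipschitz on $[c_M^{-1},c_M]^2$. Put $y(t)=\limsup_i\|\vr_i-\vr\|^2_{L^2(\Omega_t)}$. Korn's inequality and Fatou's lemma give
\begin{equation}\label{grad}
\limsup_i\|\nabla(\vu_i-\vu)\|^2_{L^2(Q_\tau)}\le c(M)\int_0^\tau y .
\end{equation}
For $k>c_M$ we have $z_i=\vr_i$ and $z=\vr$, and the set $\{\vr_i\ge k\}$ is empty. Lemma \ref{Losc} with $k\to\infty$, together with \eqref{breg} and \eqref{grad}, therefore gives
\[
y(\tau)\le c(M)\limsup_i\Big|\int_{Q_\tau}(\vr_i-\vr)\Div(\vu_i-\vu)\Big|\le c(M)\int_0^\tau y .
\]
Hence $y=0$. Thus $\vr_i$, $\vu_i$, $\nabla\vu_i$, $p_i$ and the traces of $\vu_i$ converge strongly in $L^2$. Consequently the residuals $\cR_i$ converge to a functional $\cR_\infty$ in the norm dual to $W^{1,2}(Q_T)$.

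\emph{Step 3: the reaction is small.} If $\hat\vph$ is simple and $\vph(T)=0$, then \eqref{react} and \eqref{b1} give $|\cR_\infty(\vph)|\le c/M$. This extends to all $\vph$ with $|\vph|_\cB\le1$. Indeed, extend $\hat\vph$ by zero for $t>T$. The averages $\ep^{-1}\int_t^{t+\ep}\hat\vph$ are Lipschitz maps into $\cB$, vanish at $T$, and converge to $\hat\vph$ in $W^{1,2}((0,T)\times\Omega_0)$. It remains to choose $i$ with $n_i\ge M$ and $\|\cR_i-\cR_\infty\|\le1/M$.
\end{proof}

\subsection{Removing the constraint}

From now on, $(\vr_i,\vu_i,\vt_i)$ are the solutions given by Proposition \ref{Pres}, with $M_i\to\infty$. We use the notation of Section \ref{s1} for their limits. By \eqref{small}, $\cR_i(\vph_i)\to0$ whenever $|\vph_i|_\cB+\|\vph_i\|_{W^{1,2}(Q_T)}$ is bounded.

Gradients of potentials are admissible in this sense. If $\phi$ is the potential of $g\in L^\infty(Q_T)$ and $\psi\in C^1(\Ov{Q_T})$, then
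\begin{equation}\label{adm}
|\psi\nabla\phi|_\cB\le c\|\psi\|_{C^1}\|g\|_{L^\infty}.
\end{equation}
Indeed, fix $t$. If $g(t)$ is smooth, then $\psi\nabla\phi$ is a tangent $C^1$ field whose norm $\|\cdot\|_*$ obeys this bound. In general, mollify $g(t)$ and use that $\cB$ is closed in $W^{1,2}$.

Let $\phi_i$ be the potential of $z_i=T_k(\vr_i)$, and let $\vG_i=D_t^i\nabla\phi_i$.

\subsubsection{Pressure estimates}

Let $0\le\psi\in C_c^\infty(0,T)$. By \eqref{pot} and \eqref{adm}, $\cR_i(\psi\nabla\phi_i)\to0$. Written out, this says
\[
\int_{Q_T}\psi p_iz_i=\int_{Q_T}\psi\big(p_i\av{z_i}+\tS_i:\nabla^2\phi_i-\vr_i\vu_i\cdot\vG_i\big)-\psi'\vr_i\vu_i\cdot\nabla\phi_i+\zeta\int_0^T\!\!\int_{\Gamma_t}\psi\vw_i\cdot\nabla\phi_i+o(1).
\]
By \eqref{pot} and $q'<\ell$, the right-hand side is at most $c(\psi)k^{1-1/s}+o(1)$. Since $p_i\ge c^{-1}\vr_i^\gamma-c$, we obtain
\[
\limsup_i\int_{\{\vr_i\ge k\}}\psi\vr_i^\gamma\le c(\psi)k^{-1/s}.
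\]
Short time intervals near $0$ and $T$ are controlled by \eqref{b1}. Thus $\vr_i^\gamma$ is equi-integrable on all of $Q_T$. By \eqref{h4} and \eqref{b2}, so are $p_i$ and $\vr_iP_e(\vr_i)$.

The temperature in the pressure may be replaced by $\theta$:
\begin{equation}\label{ptheta}
p_i-p(\vr_i,\theta)\to0\qquad\text{in }L^1(Q_T).
\end{equation}
Indeed, $|\vt_i-\theta|\le c|Q(\vt_i)-Q(\theta)|$, and $p_\vt(\vr_i)\le p_\vt(\delta)+p_\vt(\vr_i)\sqrt{\vr_i/\delta}$ for $\delta>0$. By \eqref{strong}, the upper limit of the $L^1$ norm in \eqref{ptheta} is at most $cp_\vt(\delta)$, which tends to zero with $\delta$.

\subsubsection{Effective viscous flux}

Put $\lambda=\frac43\mu+\eta$. We claim that, for all $k$ and $\tau$,
\begin{equation}\label{flux}
\int_{Q_\tau}(p_i-\lambda\Div\vu_i)(z_i-z)\to0 .
\end{equation}
Let $\phi$ be the potential of $z$, and put $\vxi_i=\nabla\phi_i-\nabla\phi$. By \eqref{pot} and the Arzel\`a--Ascoli theorem, $\vxi_i\to0$ uniformly on $Q_T$. Take $\psi\in C_c^\infty(Q_T)$. Then $\cR_i(\psi\vxi_i)\to0$ by \eqref{pot} and \eqref{adm}. The terms in which $\psi$ is differentiated tend to zero, and so
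\begin{equation}\label{f1}
\int_{Q_T}\psi\vr_i\vu_i\cdot D_t^i\vxi_i+\psi(p_i\tI-\tS_i):\nabla\vxi_i\to0 .
\end{equation}

For the inertial term, put $\vG=D_t\nabla\phi$ and write
\[
D_t^i\vxi_i=(\vG_i-\vG)-\big((\vu_i-\vu)\cdot\nabla\big)\nabla\phi .
\]
We have $(\vu_i\cdot\nabla)\partial_j\phi_i=\Div(\vu_i\partial_j\phi_i)-\partial_j\phi_i\Div\vu_i$, and $\nabla\phi_i$ converges uniformly. Hence $\vG_i\to\vG$ in distributions. By Lemma \ref{Lpot}, $\psi(\vG_i-\vG)\weak0$ in $L^2(W^{1,r})$, so its pairing with $\vr_i\vu_i$ tends to zero by Lemma \ref{Lpair}. The contribution of the other summand tends to zero by \eqref{strong}. Indeed, $\sqrt{\vr_i}\,|\vu_i||\nabla^2\phi|$ is bounded in $L^2(Q_T)$, because $\frac1{2\gamma}+\frac16+\frac1s<\frac12$.

For the viscous term, the symmetry of $\nabla\vxi_i$ gives
\[
\tS_i:\nabla\vxi_i-\lambda\Div\vu_i\Div\vxi_i=2\mu\Div\big((\vxi_i\cdot\nabla)\vu_i-\vxi_i\Div\vu_i\big),
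\]
and the right-hand side tends to zero in distributions.

Finally, $\Div\vxi_i=z_i-z-\av{z_i-z}$, and the mean tends to zero uniformly in $t$. Thus \eqref{f1} says that the integrand in \eqref{flux} tends to zero in distributions. It is equi-integrable, so \eqref{flux} follows.

\subsubsection{Pointwise convergence of density}

Let $k\ge R$, with $R$ as in \eqref{h5}. Since $z_i-z$ is bounded and tends weakly to zero, \eqref{flux} and \eqref{ptheta} give
\begin{equation}\label{f2}
\lambda\int_{Q_\tau}(z_i-z)\Div\vu_i=\int_{Q_\tau}\big(p(\vr_i,\theta)-p(z,\theta)\big)(z_i-z)+o(1).
\end{equation}
By \eqref{h2} and \eqref{h5}, $p(\vr,\theta)$ equals $a\vr^\gamma-a_3T_R(\vr)$ plus a non-decreasing function of $\vr$. That function contributes a non-negative amount to \eqref{f2}, since $z_i-z=T_k(\vr_i)-T_k(z)$. The other two parts satisfy
\begin{align*}
(\vr_i^\gamma-z^\gamma)(z_i-z)&\ge k^{\gamma-1}(k-z)^2\,1_{\{\vr_i\ge k\}},\\
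\big(T_R(\vr_i)-T_R(z)\big)(z_i-z)&\le2(R+1)\cE_i .
\end{align*}
The second line follows from $T_R(\vr_i)=T_R(z_i)$, from \eqref{breg}, and from the elementary inequality
\[
T_R(x)-T_R(x')\le(R+1)\frac{x-x'}{x+1/k}\qquad(0\le x'\le x).
\]
Insert these bounds in Lemma \ref{Losc}. On the set $\{\vr_i\ge k\}$, use Young's inequality in the form
\[
L_k(k-z)|\Div\vu_i|\le\frac a\lambda k^{\gamma-1}(k-z)^2+cL_k^2k^{1-\gamma}|\Div\vu_i|^2 .
\]
The terms with $(k-z)^2$ cancel. By Fatou's lemma, the bounded function $y_k(\tau)=\limsup_i\int_{\Omega_\tau}\cE_i$ therefore satisfies
\[
y_k(\tau)\le c\int_0^\tau y_k+c\Big(\frac{L_k}k+L_k^2k^{1-\gamma}\Big).
\]
Gronwall's lemma shows that $y_k\to0$ uniformly as $k\to\infty$.

By \eqref{breg} and the Cauchy--Schwarz inequality, $\|z_i-z\|_{L^1(\Omega_\tau)}^2\le c\int_{\Omega_\tau}\cE_i$. Moreover,
\[
\|\vr_i-z_i\|_{L^1(\Omega_\tau)}+\|\vr-z\|_{L^1(\Omega_\tau)}\le ck^{1-\gamma}.
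\]
We conclude that
\begin{equation}\label{rho}
\vr_i(\tau)\to\vr(\tau)\quad\text{in }L^1(\Omega_\tau)\quad\text{for every }\tau\in[0,T].
\end{equation}
Also $\vr\in C([0,T];L^1(\R^3))$, since it is the uniform limit of the functions $z$ as $k\to\infty$.

\subsubsection{Passing to the limit}\label{s34}

By \eqref{rho} and \eqref{strong}, we may assume that $\vr_i\to\vr$ a.e. in $Q_T$ and $\vt_i\to\theta$ a.e. on $\{\vr>0\}$. By \eqref{b1}, the convergence \eqref{rho} also holds in $L^{3/2}$. Together with \eqref{strong}, this gives
\[
\sqrt{\vr_i}\,\vu_i\to\sqrt\vr\,\vu,\qquad\sqrt{\vr_i}\,Q(\vt_i)\to\sqrt\vr\,Q(\theta)\qquad\text{in }L^2(Q_T).
\]
By Vitali's theorem and \eqref{ptheta}, $p_i\to p(\vr,\theta)$ and $\vr_iP_e(\vr_i)\to\vr P_e(\vr)$ in $L^1(Q_T)$. The initial data and the initial energy converge by \eqref{data}.

We can now pass to the limit in \eqref{m1}, for every $\tau$. Next, $\cR_i(\vph)\to0$ for every tangent $\vph\in C^1(\Ov{Q_T};\R^3)$ with $\vph(T)=0$. This gives \eqref{m2} with $\tau=T$ for such fields, with the temperature $\theta$. Multiplying $\vph$ by functions of time shows, as usual, that $\vr\vu$ has a weakly continuous representative in $L^{2\gamma/(\gamma+1)}$ for which \eqref{m2} holds at every $\tau$.

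The energy inequality of Lemma \ref{Lbounds} passes to the limit for a.a. $\tau$, because each energy density converges in $L^1(Q_T)$. Its right-hand side and $\int_{\Omega_\tau}\vr\vu\cdot\vV$ are continuous in $\tau$. The kinetic energy is lower semicontinuous in $\tau$ by convexity, and so is the elastic energy by Fatou's lemma. Hence \eqref{m4} holds for every $\tau$, again with the temperature $\theta$.

\subsubsection{Thermal energy inequality}

The sequence $\K(\vt_i)$ is only bounded in $L^1$, so the temperature in the vacuum requires a separate definition. Fix a smooth non-increasing function $h$ with $h=1$ on $[0,1]$ and $h=0$ on $[2,\infty)$. For integers $L\ge1$, put
\[
h_L(\vt)=h(\vt/L),\qquad Q_L(\vt)=\int_0^\vt h_Lc_v,\qquad\K_L(\vt)=\int_0^\vt h_L\kappa .
\]
Let $\Ov{\K_L}$ be the weak-$*$ limit of $\K_L(\vt_i)$ in $L^\infty(Q_T)$. These limits increase with $L$, and are bounded in $L^1(Q_T)$ by Lemma \ref{LK}. Define $\vt$ by
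\[
\K(\vt)=\lim_{L\to\infty}\Ov{\K_L}\in L^1(Q_T).
\]
Then $\vt=\theta$ a.e. on $\{\vr>0\}$. The quantities $\vr Q$ and $\vt p_\vt$ vanish in the vacuum. So \eqref{m2}, \eqref{m4} and the bounds on these quantities hold with $\vt$ in place of $\theta$.

By \eqref{b2}, $\log\K_1(\vt_i)$ is bounded in $L^2(Q_T)$. By concavity, its weak limit is at most $\log\Ov{\K_1}\le\log\K(\vt)$. Since also $\K(\vt)\in L^1(Q_T)$, we get $\log\K(\vt)\in L^2(Q_T)$. Hence $\log\vt\in L^2(Q_T)$ by \eqref{h3}.

Let $\varphi$ be as in \eqref{m3}. Use \eqref{heat} with $h_L$, and drop the non-negative term $-\kappa h_L'|\nabla\vt_i|^2\varphi$:
\begin{multline}\label{th}
\int_{Q_T}\vr_iQ_L(\vt_i)D_t^i\varphi+\K_L(\vt_i)\Delta\varphi+h_L(\vt_i)\big(F_i-\vt_ip_\vt(\vr_i)\Div\vu_i\big)\varphi\\
\le-\int_{\Omega_0}\vr_{0,M_i}Q_L(\vt_0)\varphi(0).
\end{multline}
The functions $\vr_iQ_L(\vt_i)$ and $h_L(\vt_i)\vt_ip_\vt(\vr_i)$ converge a.e. to the corresponding functions of $(\vr,\vt)$. They are bounded in $L^\infty(L^\gamma)$ and $L^\infty(L^3)$, respectively. So they converge strongly in $L^2(L^{6/5})$ and $L^2(Q_T)$. This identifies the limit of every term except the one with $F_i$.

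For that term, let $A_i=\{\vt_i>L\}\cup\{\sigma_i>M_i\}$. Then $|A_i|\le c/L$ for large $i$. Outside $A_i$ we have $h_L(\vt_i)F_i=\sigma_i\ge2\tS_i:\nabla\vu-\sigma$, where $\sigma=\tS:\nabla\vu\ge0$. Hence, on all of $Q_T$,
\[
h_L(\vt_i)F_i\ge2\tS_i:\nabla\vu-\sigma-2\cdot1_{A_i}|\tS_i||\nabla\vu| .
\]
It follows that
\[
\liminf_i\int_{Q_T}h_L(\vt_i)F_i\varphi\ge\int_{Q_T}\sigma\varphi-c(\varphi)\sup_{|A|\le c/L}\|\nabla\vu\|_{L^2(A)} .
\]
The supremum tends to zero as $L\to\infty$. Let $i\to\infty$ in \eqref{th}, and then let $L\to\infty$ by dominated convergence. This gives \eqref{m3}, and Theorem \ref{T1} is proved.\qed

\section{Discussion}\label{d}

In \cite{KMNW}, the condition $\alpha\ge12(\gamma-1)/\gamma$ serves to bound $\vt p_\vt(\vr)$ by the total energy. Here the entropy balance \eqref{e3} bounds the temperature first, so $\alpha\ge4$ suffices for every $\gamma>3/2$.

The slip condition helps the proof, because it makes $\nabla\phi$ a legitimate test field up to the wall. We therefore need neither the Bogovskii operator nor an enlargement of the class of test functions. The argument as written does not cover the no-slip condition or viscosities that depend on the temperature.

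The bound $\gamma>3/2$ enters through the Sobolev exponents in \eqref{poin} and \eqref{exp}. Recent preprints lower this threshold for barotropic flows on the torus \cite{HPZ} and on the whole space \cite{LZ}. We do not know whether their estimates carry over to the present problem.

\end{document}
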